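\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Ef}{\mathcal E^f}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Red}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\oV}{\overline V}
\newcommand{\uV}{\underline V}

\title{Obstacle problems and $\mathcal E^f$-Dynkin games:\\ Perron's method with Borel obstacles}
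\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the semilinear parabolic double obstacle problem of a possibly degenerate jump diffusion, with arbitrary bounded Borel obstacles. The coefficients are only continuous, and the forward equation is only assumed to be well posed in law. We prove that the upper and lower Perron solutions, built from ordinary viscosity super- and subsolutions, are equal \emph{at every point} to the upper and lower values of the corresponding $\mathcal E^f$-Dynkin game. Under Mokobodzki's condition they coincide and represent the solution of the doubly reflected BSDE with irregular barriers. This answers, for bounded obstacles, a question of Grigorova, Imkeller, Ouknine and Quenez. Two further consequences concern the equation without obstacles. Uniqueness in law implies the viscosity comparison principle, with no modulus of continuity imposed on the coefficients. Moreover, all bounded Borel data are resolutive for the Dirichlet problem in an arbitrary open set.
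\end{abstract}

\section{Introduction}

A non-linear backward stochastic differential equation (BSDE) with driver $f$ defines a family of operators $\Ef$, the $f$-expectation. When the data are functions of a Markov process, it also represents the viscosity solution of a semilinear equation. This non-linear Feynman--Kac formula is due to Pardoux and Peng \cite{PP}. It was extended to jumps in \cite{BBP} and to one obstacle in \cite{EKPPQ}. For the doubly reflected BSDEs (DRBSDEs) of Cvitani\'c and Karatzas \cite{CK}, the corresponding equation is the double obstacle problem
\begin{equation}\label{OP}
\min\big\{u-\xi,\ \max\{u-\zeta,\ -\Lc u-f(\cdot,u,\nabla u)\}\big\}=0,
\qquad u(T,\cdot)=\xi(T,\cdot)=\zeta(T,\cdot),
\end{equation}
see \cite{HH,DQS}. Here $\Lc$ is the space-time generator, and $\nabla u$ collects the gradient along the diffusion and the jumps of $u$. These results assume continuous obstacles and Lipschitz coefficients.

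On the probabilistic side, the regularity of the barriers has been removed. Grigorova, Imkeller, Ouknine and Quenez solved reflected BSDEs with one optional barrier in \cite{GIOQ1}, and with two optional barriers satisfying Mokobodzki's condition in \cite{GIOQ}. Later developments include \cite{KR1,KR2,BR}. The conclusion of \cite{GIOQ} asks for the missing analytic side: how are these equations related to obstacle problems in the Markovian case?

The solution of the DRBSDE depends on the values of the obstacles on very thin sets. Viscosity solutions in the sense of Ishii \cite{Ishii,BP} see only the semicontinuous envelopes of the obstacles, and formulations with an almost everywhere constraint ignore Lebesgue-null sets. Neither can identify the solution (cf. Example \ref{ex1}). Measurable obstacles have been treated by parabolic potential theory for operators coming from a (semi-)Dirichlet form \cite{Pierre,Kl}, a structure which a degenerate generator need not have. For general Markov processes, linear one-player problems are covered by the theory of the r\'eduite \cite{BG,ELM}, and linear Dynkin games with continuous or finely continuous rewards by \cite{EP,Peskir}. The stochastic Perron method of \cite{BS} treats continuous obstacles and takes a comparison principle as an input.

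We show that Perron's method solves the problem exactly, provided its envelopes are \emph{not} regularized. Call $v$ an \emph{upper function} if it is bounded and lower semicontinuous, satisfies $v\ge\xi$, and is a viscosity supersolution of the equation without obstacles in some open set containing $\{v<\zeta\}$. Let $\overline u$ be the pointwise infimum of the upper functions, and define $\underline u$ symmetrically. These definitions involve no probability.

The first part of the paper shows that viscosity supersolutions are $\Ef$-supermartingales as soon as the forward equation has continuous coefficients and is well posed in law (Theorem \ref{visc}). The usual proof by doubling of variables \cite{CIL,BBP} needs quantitative regularity of the coefficients and of $f$ in the space variable, and is not available here. Costantini and Kurtz \cite{CoK} derived uniqueness for martingale problems from viscosity comparison. Our result goes in the opposite direction, and covers non-convex drivers.

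The second part contains the main result (Theorem \ref{main}). For all bounded Borel obstacles and every starting point,
\begin{equation}\label{intro}
\overline u=\inf_\sigma\sup_\tau\Ef_{0,\tau\wedge\sigma}[I(\tau,\sigma)],
\qquad
\underline u=\sup_\tau\inf_\sigma\Ef_{0,\tau\wedge\sigma}[I(\tau,\sigma)],
\end{equation}
where $I$ is the pay-off of the Dynkin game and $\tau,\sigma$ are ordinary stopping times. Neither semicontinuity nor Mokobodzki's condition is assumed. We also prove that the outer infimum and the outer supremum in \eqref{intro} may be restricted to entry times of compact sets.

Under Mokobodzki's condition we deduce that $\overline u=\underline u$ and that this function represents the DRBSDE (Theorem \ref{FK}). We further obtain an analogue of Brelot's resolutivity theorem \cite{Brelot} for degenerate semilinear integro-differential equations, and the classical well-posedness of \eqref{OP} for continuous obstacles without Lipschitz coefficients. To our knowledge, \eqref{intro} is new even for $f=0$ and smooth coefficients.

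Several ideas are borrowed. Lemma \ref{linear} combines a duality argument in the manner of Fleming and Vermes \cite{FV} with a consequence of Echeverr\'ia's theorem \cite{EK}. Passing from viscosity solutions to semimartingales, and then using their decomposition, follows \cite{RTZ}, where a different notion of viscosity solution is used. Super-hedges of game options under $\Ef$ come from \cite{DQS2}, and Lemma \ref{path} is related to the pathwise approach of \cite{KKS}. The approximation of Borel sets by compact and open sets goes back to Choquet and Hunt \cite{DM,BG}.

Section \ref{s2} fixes the framework. Section \ref{s3} deals with viscosity supersolutions, Section \ref{s4} with the game, and Section \ref{s5} with DRBSDEs. Section \ref{s6} gives the analytic consequences, and Section \ref{s7} an application to game options. The Appendix contains two examples.

\section{Preliminaries}\label{s2}

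Fix $T>0$ and a measure $\nu$ on $E=\R^n\setminus\{0\}$ with $\int(1\wedge|e|^2)\,\nu(de)<\infty$. We use the following notation.
\begin{itemize}
\item $Q=[0,T]\times\R^d$, with points $z=(t,x)$; $Q_T=\{T\}\times\R^d$ and $Q^\circ=Q\setminus Q_T$. Open sets are open relative to $Q$.
\item $g_*$ and $g^*$ are the lower and upper semicontinuous (l.s.c., u.s.c.) envelopes of $g$.
\item A \emph{test function} is a smooth function on $Q$, bounded together with all its derivatives.
\item $H=\R^m\times L^2_\nu$, with elements $p=(p^1,p^2)$.
\item $H_0\subset H$ is a countable set of elements $p$ with $p^2$ simple and zero near the origin. It is chosen so that each $p\in H$ with $p^2$ bounded is a limit of elements of $H_0$ with uniformly bounded second components.
\end{itemize}

\begin{assumption}[Forward equation]\label{A1}
The coefficients $b(z)\in\R^d$, $a(z)\in\R^{d\times m}$ and $\beta(z,e)\in\R^d$ are Borel, are continuous in $z\in\R_+\times\R^d$, and satisfy
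\[
|b(z)|+|a(z)|\le C(1+|x|),\qquad |\beta(z,e)|\le C(1+|x|)(1\wedge|e|).
\]
For each $z=(t,x)$, the equation
\[
dX_s=b(Z_s)\,ds+a(Z_s)\,dW_s+\int_E\beta(Z_{s-},e)\,\tilde N(ds,de),\qquad X_0=x,\quad Z_s=(t+s,X_s),
\]
has a weak solution, and the law of $(X,W,N)$ is unique. Here $W$ is an $m$-dimensional Brownian motion and $N$ is a Poisson measure with intensity $ds\,\nu(de)$.
\end{assumption}

Pathwise uniqueness implies this form of uniqueness. Without jumps, so does uniqueness of the law of $X$ \cite{Cherny}. For a test function $\varphi$, put
\begin{align*}
\nabla\varphi(z)&=\big(a^{\top}D\varphi(z),\ \varphi(t,x+\beta(z,\cdot))-\varphi(z)\big)\in H,\\
\Lc\varphi(z)&=\partial_t\varphi+b\cdot D\varphi+\tfrac12\operatorname{tr}(aa^{\top}D^2\varphi)
+\int_E\big(\varphi(t,x+\beta)-\varphi(z)-\beta\cdot D\varphi(z)\big)\,d\nu .
\end{align*}

We encode $N$ as the jump measure of a L\'evy process, and work on the Skorokhod space $\Omega$ of the paths of $(Z,W,N)$. Let $P_z$ be the law of the solution and $(\F_s)$ the usual augmentation, under $P_z$, of the natural filtration $(\F^0_s)$. The clock starts at $0$, so the horizon is $T_*=T-t$. All stopping times are bounded by $T_*$, and $\T_\theta$ is the set of those greater than or equal to $\theta$. For a closed set $F\supset Q_T$, let $D_F=\inf\{s\ge0:Z_s\in F\}$; then $Z_{D_F}\in F$.

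We write $\int\pi\,dM=\int\pi^1dW+\iint\pi^2\,d\tilde N$. The space $\mathbb H^2$ consists of the predictable $H$-valued processes $\pi$ with $E\int_0^{T_*}|\pi_s|^2ds<\infty$. We use the following standard consequences of Assumption \ref{A1} (cf. \cite[Chapter 4]{EK}, \cite{Kurtz} and \cite[Theorem III.4.29]{JS}).
\begin{itemize}
\item[(M1)] The map $z\mapsto P_z$ is Borel. Given $\F_\theta$, the shifted path, made of $Z_{\theta+\cdot}$ and the increments of $(W,N)$ after $\theta$, has law $P_{Z_\theta}$. This extends to non-negative universally measurable functionals $\Phi$, for which $z\mapsto E_z[\Phi]$ is universally measurable.
\item[(M2)] Each locally square-integrable martingale is a constant plus an integral $\int\pi\,dM$. These integrals and $Z$ are quasi-left-continuous.
\item[(M3)] The martingale problem for $\Lc$ is well posed, and so is the problem stopped on leaving an open set.
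\end{itemize}

\begin{assumption}[Driver]\label{A2}
The function $f:Q\times\R\times H\to\R$ is continuous and $K$-Lipschitz in each of $y$ and $p$, and $f(\cdot,0,0)$ is bounded. Moreover,
\[
f(z,y,(p^1,k))-f(z,y,(p^1,k'))\ge\langle\gamma,k-k'\rangle_\nu ,
\]
where $\gamma\in L^2_\nu$ is a Borel function of $(z,y,p^1,k,k')$ with $\gamma\ge-1$ and $\|\gamma\|_\nu\le K$.
\end{assumption}

The last condition is the one used in \cite{QS,GIOQ}; it is void without jumps. For $\theta\le\tau$ and $Y\in L^2(\F_\tau)$, let $\Ef_{\theta,\tau}[Y]$ be the value at $\theta$ of the solution of the BSDE with driver $f(Z_s,\cdot,\cdot)$ and terminal value $Y$ at $\tau$. These operators are non-decreasing, time-consistent and local on $\F_\theta$-measurable sets \cite{QS}. The usual estimates give a constant $L=L(K,T)$ such that
\begin{equation}\label{E1}
|\Ef_{\theta,\tau}[Y]-\Ef_{\theta,\tau}[Y']|\le L\,E[|Y-Y'|^2\mid\F_\theta]^{1/2}.
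\end{equation}
For $|Y|\le R$ they also give, with $C_R$ independent of $z$,
\begin{equation}\label{E2}
|\Ef_{\theta,\tau}[Y]|\le C_R,\qquad
|\Ef_{\theta,\tau}[Y]-E[Y\mid\F_\theta]|\le C_R\,E[\tau-\theta\mid\F_\theta]^{1/2}.
\end{equation}
By consistency at $\tau\wedge\sigma$, and after enlarging $C_R$, each optional process $Y$ bounded by $R$ satisfies
\begin{equation}\label{E3}
|\Ef_{0,\tau}[Y_\tau]-\Ef_{0,\tau\wedge\sigma}[Y_{\tau\wedge\sigma}]|\le C_R\,P_z(\sigma<\tau)^{1/2}.
\end{equation}

For $y\in L^2(\F_\theta)$ and $\pi\in\mathbb H^2$, the \emph{wealth} $G=G^{\theta,y,\pi}$ is the solution of
\[
G_s=y-\int_\theta^sf(Z_r,G_r,\pi_r)\,dr+\int_\theta^s\pi\,dM,\qquad \theta\le s\le T_* .
\]
It is c\`adl\`ag and quasi-left-continuous, and $\Ef_{\theta,\tau}[G_\tau]=y$ for $\tau\in\T_\theta$. It depends continuously on $(y,\pi)$ in the norm $E[\sup_s|G_s|^2]^{1/2}$ of the space $\mathcal S^2$.

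\begin{lemma}[Forward comparison]\label{fwd}
Suppose that on $[\theta,\sigma]$
\begin{equation}\label{super}
Y_s=Y_\theta-\int_\theta^sf(Z_r,Y_r,\pi_r)\,dr+\int_\theta^s\pi\,dM-A_s ,
\end{equation}
where $A$ is non-decreasing, not necessarily right-continuous, and $A_\theta=0$.
\begin{itemize}
\item[(i)] If $\pi\in\mathbb H^2$, then on $\{y\ge Y_\theta\}$ we have $G^{\theta,y,\pi}-Y\ge e^{-KT}(y-Y_\theta)$ on $[\theta,\sigma]$.
\item[(ii)] If $\theta=0$, $Y$ is bounded and $\int_0^\sigma|\pi|^2ds<\infty$ a.s., then $Y_0\ge\Ef_{0,\tau}[Y_\tau]$ for all $\tau\le\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The difference $\Delta=G-Y$ solves $\Delta_s=\Delta_\theta+\int_\theta^s\delta_r\Delta_r\,dr+A_s$ with $|\delta|\le K$. Solving this linear equation gives (i). For (ii), stop when $\int|\pi|^2ds$ reaches $n$, apply (i), and let $n\to\infty$ using \eqref{E3}.
\end{proof}

\begin{definition}[Viscosity supersolution]
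Let $O\subset Q^\circ$ be open. A bounded l.s.c. function $v:Q\to\R$ is a \emph{supersolution in $O$} if
\begin{equation}\label{ineq}
\Lc\varphi(z)+f(z,\varphi(z),\nabla\varphi(z))\le0
\end{equation}
whenever $z\in O$ and $\varphi$ is a test function with $\varphi\le v$ on $Q$ and $\varphi(z)=v(z)$. \emph{Subsolutions} are bounded u.s.c. functions, defined by reversing the inequalities.
\end{definition}

Throughout, $\xi\le\zeta$ are Borel functions on $Q$, bounded by $R$ and equal on $Q_T$.

\begin{definition}[Perron solutions]
An \emph{upper function} is a function $v\ge\xi$ which is a supersolution in some open subset of $Q^\circ$ containing $\{v<\zeta\}$. A \emph{lower function} is a function $w\le\zeta$ which is a subsolution in some open subset of $Q^\circ$ containing $\{w>\xi\}$. We set
\[
\overline u(z)=\inf\{v(z):v\text{ upper function}\},\qquad
\underline u(z)=\sup\{w(z):w\text{ lower function}\}.
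\]
Problem \eqref{OP} is \emph{resolutive} if $\overline u=\underline u$ on $Q$. The common function $u$ is then its \emph{Perron solution}.
\end{definition}

Replacing $(f,\xi,\zeta)$ by $(-f(\cdot,-y,-p),-\zeta,-\xi)$ preserves the assumptions and exchanges upper and lower objects. We call this operation \emph{symmetry}.

\section{Viscosity supersolutions and $\mathcal E^f$-supermartingales}\label{s3}

\subsection{The case where the driver is zero}

We use the following consequence of Echeverr\'ia's theorem \cite[Proposition 4.9.19]{EK}. Let $S$ be a compact metric space and $B$ an operator on $C(S)$ with $B1=0$. Assume that the domain of $B$ is a dense algebra, that $B$ satisfies the positive maximum principle, and that its martingale problem is well posed. Then the forward equation $\mu_r\varphi=\mu_0\varphi+\int_0^r\mu_sB\varphi\,ds$ has only one probability-valued solution for each $\mu_0$.

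\begin{lemma}\label{linear}
Let $w$ be a supersolution in $O$ for the driver $0$. If $\theta\le\tau$ and $Z\in O$ on $[\theta,\tau[$, then $E_z[w(Z_\tau)\mid\F_\theta]\le w(Z_\theta)$.
\end{lemma}

\begin{proof}
Let $U$ be a bounded open set with $\overline U\subset O$. Choose $S=[0,T]\times\{|x|\le r_0\}$ so large that $\overline U$, and all the points reached from $\overline U$ by one jump, lie in $\{|x|<r_0-1\}$. Put
\[
\chi=\operatorname{dist}(\cdot,Q\setminus U)^2,\qquad B\varphi=\chi\,\Lc\varphi\quad(\varphi\in C^\infty(S)).
\]
The operator $B$ satisfies the positive maximum principle. Moreover,
\begin{equation}\label{Bmax}
B\varphi(z)\le0\quad\text{whenever $w-\varphi$ attains its minimum over $S$ at $z$.}
\end{equation}
This is trivial if $z\notin U$. If $z\in U$, add a constant to $\varphi$ so that it touches $w$ at $z$, and glue it to the constant $\inf w$ by a cut-off in $\{r_0-1\le|x|\le r_0\}$. The result is a test function below $w$, with the same value of $\Lc$ at $z$.

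\textbf{Step 1: the martingale problem for $B$ is well posed.}
Let $\rho$ be the exit time of $Z$ from $U$ and let
\[
\alpha_r=\rho\wedge\inf\Big\{s:\int_0^s\chi(Z_l)^{-1}dl\ge r\Big\}.
\]
By quasi-left-continuity, $\chi(Z)$ is a.s. bounded away from zero on compact subsets of $[0,\rho[$. Hence $\alpha_r=\int_0^r\chi(Z_{\alpha_l})\,dl$ and $\alpha_r\uparrow\rho$. Optional sampling shows that $\hat Z_r=Z_{\alpha_r}$ is a solution.

Conversely, let $\hat Z$ be any solution. It may be taken c\`adl\`ag and is quasi-left-continuous \cite[Section 4.3]{EK}. Until it leaves $\{\chi>1/n\}$, the inverse time change turns it into a solution of the stopped problem for $\Lc$. By (M3), letting $n\to\infty$, its law is determined up to and including its exit from $U$. A solution started at $z\notin U$ is constant, by Gronwall's lemma, since $\varphi=|\cdot-z|^2$ satisfies $|B\varphi|\le C\chi\le C\varphi$. This proves uniqueness. Let $(\hat P_r)$ be the transition function.

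\textbf{Step 2: $\hat P_\varrho w\le w$ on $S$ for all $\varrho>0$.}
Fix $z\in S$. Let $\varphi$ be smooth on $[0,\varrho]\times S$, let $c<\min(\partial_r+B)\varphi$, and put $\psi=\varphi+c(\varrho-r)$. Then $(\partial_r+B)\psi>0$. At a minimum point of $w-\psi$ with $r<\varrho$ we would have $\partial_r\psi\le0$ and, by \eqref{Bmax}, $B\psi\le0$. So the minimum is attained at $r=\varrho$, which gives
\[
w(z)\ge\varphi(0,z)+\min_S\big(w-\varphi(\varrho,\cdot)\big)+\varrho\min(\partial_r+B)\varphi .
\]
The right-hand side is the minimum of
\[
\varphi(0,z)+\int\big(w-\varphi(\varrho,\cdot)\big)\,d\mu+\varrho\int(\partial_r+B)\varphi\,d\mathfrak m
\]
over the probability measures $\mu$ on $S$ and $\mathfrak m$ on $[0,\varrho]\times S$. This expression is affine in $\varphi$, and is affine and l.s.c. on the compact convex set of pairs $(\mu,\mathfrak m)$. By the minimax theorem \cite{Fan}, one pair makes it at most $w(z)$ for all $\varphi$. As $\varphi$ ranges over a vector space, this pair satisfies
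\[
\int w\,d\mu\le w(z),\qquad
\int\varphi(\varrho,\cdot)\,d\mu=\varphi(0,z)+\varrho\int(\partial_r+B)\varphi\,d\mathfrak m\quad\text{for all }\varphi .
\]
Functions of $r$ alone show that $\varrho\,\mathfrak m=dr\,\mu_r(dz')$ with probability measures $\mu_r$. Product functions show that, after a change on a null set of times, $(\mu_r)$ is a weakly continuous solution of the forward equation with $\mu_0=\delta_z$ and $\mu_\varrho=\mu$. Continue it after $\varrho$ by the semigroup. The uniqueness result recalled above gives $\mu=\hat P_\varrho(z,\cdot)$.

\textbf{Step 3.}
Start the time change at $\theta$. By Step 2 and (M1), $w(Z_{\alpha_r})$ is an $(\F_{\alpha_r})$-supermartingale. Approximate stopping times from above by discrete ones. Since $w$ is l.s.c. and the paths are right-continuous, Fatou's lemma gives
\[
E_z[w(Z_{\tau\wedge\alpha_r})\mid\F_\theta]\le w(Z_\theta).
\]
Let $r\to\infty$, and then let $U$ increase to $O$. Quasi-left-continuity and Fatou's lemma give the result.
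\end{proof}

\subsection{The case of a general Lipschitz driver}

We write $f$ as a supremum of entropic drivers, each of which is linearized by an exponential change of unknown.

\begin{theorem}[Supersolutions are $\Ef$-supermartingales]\label{visc}
Let $v$ be a supersolution in $O$, and let $D=D_{Q\setminus O}$. Under each $P_z$, the process $Y=v(Z)$ is c\`adl\`ag on $[0,D]$ and satisfies \eqref{super} there, with $\int_0^D|\pi|^2ds<\infty$ a.s. In particular,
\[
v(z)\ge\Ef_{0,\tau}[v(Z_\tau)]\qquad\text{for all }\tau\le D.
\]
\end{theorem}

\begin{proof}
Replacing $v$ by $e^{-Kt}v$ and $f$ by $Ky+e^{-Kt}f(z,e^{Kt}y,e^{Kt}p)$, we may assume that $f$ is non-decreasing in $y$. Then $f(\cdot,v(\cdot),p)$ is l.s.c. for each $p$.

\textbf{Step 1: linearization.}
For $\lambda>0$ and $\delta\in H$ with $\delta^2$ bounded, put
\[
j_\lambda(\delta)=\frac\lambda2|\delta^1|^2+\frac1\lambda\int_E\big(e^{-\lambda\delta^2(e)}-1+\lambda\delta^2(e)\big)\,\nu(de).
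\]
For $\gamma\ge-1$ and real $x$ we have $e^{-x}-1+(1+\gamma)x+|\gamma|^2\ge0$: minimize in $x$ and use $\log(1+\gamma)\le\gamma$. Together with Young's inequality and Assumption \ref{A2}, this gives
\begin{equation}\label{minor}
f(z,y,p+\delta)\ge f(z,y,p)-2K^2/\lambda-j_\lambda(\delta).
\end{equation}

Fix $p\in H_0$, $\lambda>0$, an open set $O'\subset O$ and a constant $c$ such that
\begin{equation}\label{adm}
c\le f(\cdot,v,p)-2K^2/\lambda\quad\text{on }O'.
\end{equation}
Let $q=(\lambda p^1,e^{\lambda p^2}-1)$ and $\Lc^q=\Lc+\langle q,\nabla\,\cdot\,\rangle_H$. This is the generator of $Z$ under the measure $P^q_z$ whose density is the stochastic exponential of $\int q\,dM$. The change of measure is invertible and depends only on $(W,N)$. Hence the new forward equation also satisfies Assumption \ref{A1}, with $(1+q^2)\nu$ in place of $\nu$.

Put $\kappa=c-j_\lambda(-p)$. For a test function $\varphi$ and $\psi=-e^{-\lambda(\varphi+\kappa t)}$, a direct computation gives
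\begin{equation}\label{cole}
\Lc^q\psi=\lambda|\psi|\,\big(\Lc\varphi+c-j_\lambda(\nabla\varphi-p)\big).
\end{equation}
Let $w=-e^{-\lambda(v+\kappa t)}$. Every test function below $w$ is of the form $\psi$ with $\varphi\le v$. By \eqref{minor}--\eqref{cole}, $w$ is a supersolution in $O'$ for $\Lc^q$ and the driver $0$. By Lemma \ref{linear}, $w(Z)$ is a strong $P^q_z$-supermartingale from any stopping time until the next exit from $O'$.

\textbf{Step 2: $Y$ is a semimartingale.}
Take $O'=O$, $p=0$, $\lambda=1$ and $c$ sufficiently negative. Then $w(Z_{\cdot\wedge D})$ is a bounded strong $P_z$-supermartingale. Its paths therefore have one-sided limits and are right-u.s.c. \cite[Appendix 1]{DM}. They are also right-l.s.c., because $w$ is l.s.c. So they are c\`adl\`ag, and $Y$ is a bounded semimartingale on $[0,D]$. By (M2),
\[
Y=Y_0+\int\pi\,dM-\Lambda ,
\]
with $\Lambda$ predictable and of finite variation. Since $N$ has no jump at predictable times, the second component $\pi^2$ is bounded by $2\|v\|_\infty$.

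\textbf{Step 3: the drift.}
Let $(p,\lambda,O',c)$ satisfy \eqref{adm}. By It\^o's formula and Girsanov's theorem, with the same computation as in \eqref{cole}, the predictable finite variation part of $w(Z)$ under $P^q_z$ has continuous part
\[
\lambda\,|w(Z)|_{s-}\big[(c-j_\lambda(\pi_s-p))\,ds-d\Lambda^c_s\big].
\]
Its jumps have the sign of $-\Delta\Lambda$. By Step 1,
\begin{equation}\label{drift}
d\Lambda_s\ge\big(c-j_\lambda(\pi_s-p)\big)\,ds
\end{equation}
between any rational time before $D$ and the next exit from $O'$.

The choice made in Step 2 shows that the singular part of $d\Lambda$ is non-negative on $]0,D]$. Let $\dot\Lambda$ be the density of the absolutely continuous part. Apply \eqref{drift} to all $p\in H_0$, all integers $\lambda\ge1$, all rational $c$ and all $O'$ in a countable base. Since $f(\cdot,v,p)$ is l.s.c. and $Z$ has only countably many jumps, we obtain, $ds\otimes dP_z$-a.e. on $[0,D]$,
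\[
\dot\Lambda_s\ge f(Z_s,Y_s,p)-2K^2/\lambda-j_\lambda(\pi_s-p)\qquad\text{for all such }p,\lambda .
\]
Let $p\to\pi_s$ with uniformly bounded second components, so that $j_\lambda(\pi_s-p)\to0$. Then let $\lambda\to\infty$. This gives $\dot\Lambda\ge f(Z,Y,\pi)$, which proves \eqref{super}. The last assertion follows from Lemma \ref{fwd}(ii).
\end{proof}

\section{$\mathcal E^f$-Dynkin games with Borel rewards and Perron solutions}\label{s4}

The pay-off of the game is $I(\tau,\sigma)=\xi(Z_\tau)\one_{\tau\le\sigma}+\zeta(Z_\sigma)\one_{\sigma<\tau}$. Under $P_z$, the upper and lower values at $\theta$ are
\[
\oV_\theta=\essinf_{\sigma\in\T_\theta}\esssup_{\tau\in\T_\theta}\Ef_{\theta,\tau\wedge\sigma}[I(\tau,\sigma)],\qquad
\uV_\theta=\esssup_{\tau\in\T_\theta}\essinf_{\sigma\in\T_\theta}\Ef_{\theta,\tau\wedge\sigma}[I(\tau,\sigma)].
\]
For $\theta=0$ these are numbers, denoted by $\oV(z)$ and $\uV(z)$, and $\xi\le\uV\le\oV\le\zeta$.

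For fixed $\sigma$, the inner essential supremum in $\oV_\theta$ is equal to
\begin{equation}\label{ties}
J_\theta(\sigma)=\esssup_{\theta\le\tau\le\sigma}\Ef_{\theta,\tau}\big[\xi(Z_\tau)\one_{\tau<\sigma}+\zeta(Z_\sigma)\one_{\tau=\sigma}\big].
\end{equation}
One inequality follows from $\xi\le\zeta$. For the other, replace $\tau$ by $T_*$ on $\{\tau=\sigma\}$. Thus it does not matter which obstacle is paid at a tie, and symmetry exchanges the two values.

We use the following result of \cite{GIOQ1}, applied to the driver $f\one_{[0,\sigma]}$.\footnote{The papers \cite{GIOQ1,GIOQ,QS} are written for a scalar Brownian motion. Its dimension plays no role in their proofs.} For a bounded optional process $\ell$, the variable $y=\esssup_{\theta\le\tau\le\sigma}\Ef_{\theta,\tau}[\ell_\tau]$ is the value at $\theta$ of the solution of the BSDE reflected on $\ell$. This solution dominates $\ell$ and has the form \eqref{super} with $\pi\in\mathbb H^2$. By Lemma \ref{fwd},
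\begin{equation}\label{snell}
G^{\theta,y,\pi}\ge\ell\quad\text{on }[\theta,\sigma].
\end{equation}

\subsection{Super-hedges and the Markov property of the values}

\begin{definition}
A \emph{super-hedge at $\theta$} is a triple $(y,\pi,\sigma)\in L^2(\F_\theta)\times\mathbb H^2\times\T_\theta$ whose wealth satisfies $G\ge\xi(Z)$ on $[\theta,\sigma]$ and $G_\sigma\ge\zeta(Z_\sigma)$, a.s.
\end{definition}

\begin{lemma}\label{hedge}
Every super-hedge at $\theta$ has $y\ge\oV_\theta$. For each $\eps>0$ there is one with $y=\oV_\theta+\eps$.
\end{lemma}

\begin{proof}
A super-hedge satisfies $I(\tau,\sigma)\le G_{\tau\wedge\sigma}$ for all $\tau$, which gives the first assertion. Choose $\sigma_n$ with $\oV_\theta=\inf_nJ_\theta(\sigma_n)$. Put $\sigma=\sigma_n$ for the first $n$ such that $J_\theta(\sigma_n)\le\oV_\theta+\eps$. By locality, $J_\theta(\sigma)\le\oV_\theta+\eps$. Now use \eqref{ties} and \eqref{snell}.
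\end{proof}

An infimum of suprema of Borel functions need not be measurable, so the Markov property of $\oV$ requires an argument. We eliminate both stopping times. For $G=G^{\theta,y,\pi}$, let $\Sigma$ be the event that there exists $s\in[\theta,T_*]$ with $G\ge\xi(Z)$ on $[\theta,s]$ and $G_s\ge\zeta(Z_s)$. Put
\[
\Gamma=\{s\in[\theta,T_*]:G_s\ge\zeta(Z_s)\},\qquad
\rho=T_*\wedge\inf\{s\ge\theta:G_s<\xi(Z_s)\}.
\]
Since $\xi\le\zeta$,
\begin{equation}\label{Sigma}
\Sigma=\{\inf\Gamma<\rho\}\cup\{\rho\in\Gamma\},
\end{equation}
so $\Sigma$ is measurable. Define
\[
\Psi_\theta(y,\pi)=y+L\,E\Big[\big(R+\sup_s|G_s|\big)^2\one_{\Sigma^c}\Bigm|\F_\theta\Big]^{1/2}.
\]

\begin{lemma}[Pathwise bound]\label{path}
For all $y\in L^2(\F_\theta)$ and $\pi\in\mathbb H^2$, we have $\oV_\theta\le\Psi_\theta(y,\pi)$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is optional. Let $\rho'$ be its d\'ebut. Apply the optional section theorem to $\Gamma\cap[\rho',\rho'+1/n]$, with error $2^{-n}$. Replace the section by $\rho'$ on $\{\rho'\in\Gamma\}$, and by $T_*$ where it is still undefined. This gives $\sigma_n\in\T_\theta$.

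Let $\Sigma_n=\{\sigma_n\in\Gamma,\ \sigma_n\le\rho\}\subset\Sigma$. By \eqref{Sigma} and the Borel--Cantelli lemma, $\one_{\Sigma_n}\to\one_\Sigma$ a.s. For every $\tau\in\T_\theta$,
\[
\big(I(\tau,\sigma_n)-G_{\tau\wedge\sigma_n}\big)^+\le\big(R+\sup_s|G_s|\big)\one_{\Sigma_n^c}.
\]
Apply \eqref{E1}, take the essential supremum over $\tau$, and let $n\to\infty$.
\end{proof}

\begin{proposition}[Markov property]\label{markov}
The functions $\oV$ and $\uV$ are universally measurable. For all $z$ and $\theta$, we have $\oV_\theta=\oV(Z_\theta)$ and $\uV_\theta=\uV(Z_\theta)$, $P_z$-a.s.
\end{proposition}

\begin{proof}
Let $\Pi$ be the countable set of finite sums of processes $p\,\one_B\one_{]r,r']}$, where $p\in H_0$, $r<r'$ are rational, and $B$ belongs to a fixed countable algebra generating $\F^0_r$. For $y\in\mathbb Q$ and $\pi\in\Pi$, the wealth $G^{0,y,\pi}$ is defined path by path and is Borel on $\Omega\times\R_+$. D\'ebuts of Borel sets are universally measurable, hence so is $\Sigma$, by \eqref{Sigma}. By (M1), the value $\Psi(z;y,\pi)$ of $\Psi_0(y,\pi)$ under $P_z$ is universally measurable in $z$. The same holds for
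\[
V^\circ(z)=\inf_{y\in\mathbb Q,\ \pi\in\Pi}\Psi(z;y,\pi).
\]
Let $\pi^\theta$ denote $\pi\in\Pi$ applied to the path shifted at $\theta$. By (M1), $\Psi_\theta(y,\pi^\theta)=\Psi(Z_\theta;y,\pi)$. Lemma \ref{path} gives $\oV_\theta\le V^\circ(Z_\theta)$.

Conversely, take a super-hedge $(y,\pi,\sigma)$ at $\theta$ with $y=\oV_\theta+\eps$. After $\theta$, the filtration is the augmentation of the one generated by $\F_\theta$ and the shifted path. Therefore $(y+\eps,\pi\one_{]\theta,T_*]})$ is the limit in $L^2\times\mathbb H^2$ of pairs
\[
(y_n,\pi_n)=\sum_i\one_{B_i}\,(y^{(i)},\pi^{(i),\theta}),\qquad y^{(i)}\in\mathbb Q,\quad\pi^{(i)}\in\Pi,
\]
where $(B_i)$ is a finite $\F_\theta$-measurable partition. By locality, $V^\circ(Z_\theta)\le\Psi_\theta(y_n,\pi_n)$.

The corresponding wealths converge in $\mathcal S^2$ to $G^{\theta,y+\eps,\pi}\ge G^{\theta,y,\pi}+\eps e^{-KT}$. Taking $s=\sigma$, we see that their events $\Sigma$ have probabilities tending to one. By uniform integrability, $\Psi_\theta(y_n,\pi_n)\to y+\eps$ in probability. Thus $V^\circ(Z_\theta)\le\oV_\theta+2\eps$. Hence $\oV_\theta=V^\circ(Z_\theta)$, and $\theta=0$ gives $V^\circ=\oV$. The statement for $\uV$ follows by symmetry.
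\end{proof}

A super-hedge at $0$ remains a super-hedge at every $\theta\le\sigma$. Its wealth therefore satisfies
\begin{equation}\label{dom}
G_\theta\ge\oV(Z_\theta)\quad\text{a.s., for all }\theta\le\sigma .
\end{equation}

\subsection{Entry times of compact sets are sufficient}

For $\eps>0$, let $B_\eps=\{\oV>\zeta-\eps\}$. This set is universally measurable and contains $Q_T$. Its entry time is of no direct use, since $Z$ need not lie in $B_\eps$ at that time.

\begin{lemma}\label{iterate}
For all $z$ and $\eps,\eta>0$, there is a super-hedge $(y,\pi,\sigma)$ at $0$ with $y=\oV(z)+\eps/2$ and $P_z(Z_\sigma\in B_\eps)\ge1-\eta$.
\end{lemma}

\begin{proof}
Put $\theta_0=0$. Recursively, let $(y_k,\pi^{(k)},\theta_{k+1})$ be a super-hedge at $\theta_k$ with $y_k=\oV(Z_{\theta_k})+\eps/2$. Let $k_*$ be the first $k\ge1$ with $Z_{\theta_k}\in B_\eps$. Then
\begin{equation}\label{gain}
y_k\ge\Ef_{\theta_k,\theta_{k+1}}[\zeta(Z_{\theta_{k+1}})],\qquad
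\zeta(Z_{\theta_{k+1}})\ge y_{k+1}+\eps/2\quad\text{on }\{k_*>k+1\}.
\end{equation}
The numbers $m_k=E_z[y_k\one_{k_*>k}]$ are bounded. By \eqref{E2} and \eqref{gain},
\[
m_k-m_{k+1}\ge\frac\eps2P_z(k_*>k+1)-R\,P_z(k_*=k+1)-C_R\,E_z[\theta_{k+1}-\theta_k]^{1/2}.
\]
The last two terms tend to zero. If $P_z(k_*=\infty)$ were positive, $m_k$ would tend to $-\infty$. So we can choose $n\ge1$ with $P_z(k_*>n)\le\eta$.

Let $\sigma=\theta_{k_*\wedge n}$ and $\pi=\sum_{k<n}\pi^{(k)}\one_{]\theta_k,\theta_{k+1}]}$. By induction, using \eqref{gain} and Lemma \ref{fwd}, the wealth $G^{0,y_0,\pi}$ dominates that of the $k$-th super-hedge on $[\theta_k,\theta_{k+1}]$, on the event $\{k<k_*\wedge n\}$. Thus $(y_0,\pi,\sigma)$ is the required super-hedge.
\end{proof}

For a closed set $F\supset Q_T$ and a bounded Borel function $g$, put
\[
\Red_Fg(z)=\sup_{\tau\le D_F}\Ef_{0,\tau}[g(Z_\tau)]\quad\text{(under $P_z$)},\qquad
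g_F=\xi\one_{F^c}+\zeta\one_F .
\]
By \eqref{ties}, $\Red_Fg_F(z)=J_0(D_F)$.

\begin{proposition}\label{compact}
For each $z$, we have $\oV(z)=\inf_F\Red_Fg_F(z)$, where $F$ ranges over the closed sets containing $Q_T$. It suffices to take unions of $Q_T$ with a compact set.
\end{proposition}

\begin{proof}
The inequality $\le$ is clear. Take the super-hedge of Lemma \ref{iterate}. By inner regularity of the law of $Z_\sigma$, there is a compact set $F_0\subset B_\eps$ with $P_z(Z_\sigma\in F_0)\ge1-2\eta$. For $F=F_0\cup Q_T$, this gives $P_z(\sigma<D_F)\le2\eta$.

Since $F\subset B_\eps$, we have $g_F\le\oV+\eps$ everywhere. For $\tau\le D_F$, inequality \eqref{dom} yields $g_F(Z_{\tau\wedge\sigma})\le G_{\tau\wedge\sigma}+\eps$. By \eqref{E1} and \eqref{E3},
\[
\Ef_{0,\tau}[g_F(Z_\tau)]\le\oV(z)+\eps/2+L\eps+C_R\sqrt{2\eta}.
\]
As $\eps$ and $\eta$ are arbitrary, the result follows.
\end{proof}

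\subsection{Construction of supersolutions above a Borel function}

We next replace a Borel reward by an l.s.c. one. The functional $\Red_F$ need not be convex, so we do not apply the theory of capacities to it. We apply that theory to random sets built from the wealth.

\begin{lemma}\label{outer}
Let $F\supset Q_T$ be closed and $g$ bounded and Borel. For each $z$,
\[
\Red_Fg(z)=\inf\{\Red_F\tilde g(z):\ \tilde g\ge g,\ \tilde g\text{ bounded and l.s.c.}\}.
\]
\end{lemma}

\begin{proof}
Let $|g|\le R$ and $\eps\in\,]0,1]$. By \eqref{snell}, there is a wealth $G$ with $G_0=\Red_Fg(z)$ and $G\ge g(Z)$ on $[0,D_F]$. The predictable set
\[
\{0<s\le D_F:\ G_{s-}<g(Z_{s-})\}
\]
is evanescent, by the predictable section theorem and the quasi-left-continuity of $(Z,G)$.

Let $\mathcal K$ be the closure of $\{(Z_s,G_s):s\le D_F\}$. It is a random compact set, and we have just seen that it a.s. lies in $\{(z',y):y\ge g(z')\}$. Consider the finitely many levels $c_j=-R+j\eps<R$, $j\ge0$. Let $\mathcal K_j$ be the projection on $Q$ of $\mathcal K\cap\{y\le c_j\}$. This random compact set a.s. misses $\{g>c_j\}$.

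The hitting probability of a random compact set is a strongly subadditive, right-continuous function on compact sets. By Choquet's theorem \cite[Chapter III]{DM}, its supremum over the compact subsets of a Borel set equals its infimum over the open supersets. Hence there are open sets $O_j\supset\{g>c_j\}$ such that
\[
B=\bigcup_j\{\mathcal K_j\cap O_j\ne\emptyset\}\quad\text{satisfies}\quad P_z(B)\le\eps^2 .
\]

Define $\tilde g(z')=\max\big(\{-R\}\cup\{c_j+\eps:z'\in O_j\}\big)$. This function is l.s.c., and $g\le\tilde g\le R+1$. Outside $B$, for $s\le D_F$, the relation $Z_s\in O_j$ forces $G_s>c_j$. As $G\ge-R$ on $[0,D_F]$, we get
\[
\tilde g(Z_s)\le G_s+\eps+(2R+1)\one_B,\qquad s\le D_F .
\]
By \eqref{E1}, $\Red_F\tilde g(z)\le\Red_Fg(z)+L(2R+2)\eps$.
\end{proof}

\begin{proposition}[One obstacle]\label{one}
Let $F\supset Q_T$ be closed and $g$ bounded and Borel. For each $z$,
\[
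\Red_Fg(z)=\inf\{v(z):\ v\ge g,\ v\text{ supersolution in }Q\setminus F\}.
\]
\end{proposition}

\begin{proof}
The inequality $\le$ follows from Theorem \ref{visc}. For the converse we may assume, by Lemma \ref{outer}, that $g$ is l.s.c. Let $V$ be the upper value of the game with obstacles $g$ and $g\one_F+R'\one_{F^c}$, where $R'=1+\sup\Red_Fg$. Then $g\le V\le\Red_Fg$. Hence $v=V_*$ satisfies $g\le v\le\Red_Fg$, and it remains to show that $v$ is a supersolution in $Q\setminus F$.

Let $\varphi\le v$ be a test function. For the present game, $B_\eps\subset F$ when $\eps\le1$. The super-hedge of Lemma \ref{iterate}, started from any $z'$, therefore satisfies $P_{z'}(\sigma<D_F)\le\eta$. Using \eqref{dom} and \eqref{E3}, and letting $\eps,\eta\to0$, we get
\begin{equation}\label{dpp}
V(z')\ge\Ef_{0,\tau}[\varphi(Z_\tau)]\quad\text{under $P_{z'}$, for all }\tau\le D_F .
\end{equation}

Suppose that $\varphi(z_0)=v(z_0)$ for some $z_0\notin F$ at which \eqref{ineq} fails. Then $\Lc\varphi+f(\cdot,\varphi,\nabla\varphi)\ge2c>0$ on a ball $U\subset Q\setminus F$ around $z_0$. Take $z_n\to z_0$ with $V(z_n)\to v(z_0)$. For $\delta>0$ with $K\delta\le1$, let $\tau$ be the minimum of $\delta$ and the exit time from $U$.

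By It\^o's formula and the symmetric form of Lemma \ref{fwd}(ii), applied to $\varphi(Z_s)+c(\delta-s)$,
\[
\varphi(z_n)+c\delta\le\Ef_{0,\tau}[\varphi(Z_\tau)+c(\delta-\tau)]
\le V(z_n)+Lc\delta\,P_{z_n}(\tau<\delta)^{1/2}.
\]
The second inequality uses \eqref{E1} and \eqref{dpp}. The coefficients are bounded on $U$, so $P_{z_n}(\tau<\delta)\le C\delta$ for large $n$, with $C$ independent of $n$ and $\delta$. Letting $n\to\infty$ gives $1\le L\sqrt{C\delta}$, which is false for small $\delta$.
\end{proof}

\subsection{Identification of the Perron solutions}

\begin{theorem}[Perron solutions are the values of the game]\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\xi\le\zeta$ be bounded Borel functions, equal on $Q_T$. Then
\[
\overline u(z)=\oV(z)\quad\text{and}\quad\underline u(z)=\uV(z)\qquad\text{for every }z\in Q .
\]
These functions are universally measurable, and $\oV_\theta=\overline u(Z_\theta)$, $\uV_\theta=\underline u(Z_\theta)$ a.s. for every stopping time $\theta$. In particular, every lower function lies below every upper function, and \eqref{OP} is resolutive if and only if the game has a value from every starting point.
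\end{theorem}

\begin{proof}
A function $v$ is an upper function if and only if, for some closed set $F\supset Q_T$, it satisfies $v\ge g_F$ and is a supersolution in $Q\setminus F$. Propositions \ref{one} and \ref{compact} give $\overline u=\inf_F\Red_Fg_F=\oV$. Symmetry gives $\underline u=\uV$. The other assertions follow from Proposition \ref{markov} and $\uV\le\oV$.
\end{proof}

\section{Doubly reflected BSDEs with Borel barriers and the obstacle problem}\label{s5}

\emph{Mokobodzki's condition holds at $z$} if, under $P_z$, a difference of two non-negative strong supermartingales in $\mathcal S^2$ lies between $\xi(Z)$ and $\zeta(Z)$. By \cite[Section 3]{GIOQ}, this is necessary and sufficient for the DRBSDE with these barriers to have a solution, which is then unique.

We use the following properties of the solution. Its first component $Y$ is optional and has left and right limits, $\xi(Z)\le Y\le\zeta(Z)$, and
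\[
dY_s=-f(Z_s,Y_s,\pi_s)\,ds+\pi_s\,dM_s-dA_s-dC_{s-}+dA'_s+dC'_{s-},\qquad\pi\in\mathbb H^2 .
\]
The processes $A,A',C,C'$ are right-continuous and non-decreasing. The process $A'$ increases only when $Y_{s-}=\liminf_{r\uparrow s}\zeta(Z_r)$. The process $C'$ is purely discontinuous and jumps only when $Y_s=\zeta(Z_s)$. Symmetric conditions hold for $A$ and $C$.

\begin{theorem}[Feynman--Kac formula with Borel barriers]\label{FK}
If Mokobodzki's condition holds at $z$, then for every stopping time $\theta$,
\[
Y_\theta=\overline u(Z_\theta)=\underline u(Z_\theta)\qquad P_z\text{-a.s.}
\]
If it holds at every $z$, then \eqref{OP} is resolutive, and $z\mapsto Y_0$ is the only function on $Q$ lying above all lower functions and below all upper functions.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and symmetry, it suffices to prove $\oV_\theta\le Y_\theta$. Let $\eps>0$ and put
\[
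y=Y_\theta+2\eps e^{KT},\qquad G=G^{\theta,y,\pi},\qquad
\sigma=\inf\{s\ge\theta:Y_s\ge\zeta(Z_s)-\eps\}.
\]
The processes $A'$ and $C'_{\cdot-}$ are constant on $[\theta,\sigma]$. By Lemma \ref{fwd}, $G\ge Y+2\eps\ge\xi(Z)$ on this interval. We claim that the event $\Sigma$ of Lemma \ref{path} has probability one.

If $Y_\sigma\ge\zeta(Z_\sigma)-\eps$, the time $s=\sigma$ has the required property. Otherwise $\sigma<T_*$ and $\Delta C'_\sigma=0$, so $Y_{\sigma+}\le Y_\sigma$. As $G$ is right-continuous, $G\ge Y+\eps$ on a right neighbourhood of $\sigma$. By the definition of $\sigma$, this neighbourhood contains a time $s$ with $Y_s\ge\zeta(Z_s)-\eps$. This $s$ has the required property.

Lemma \ref{path} now gives $\oV_\theta\le Y_\theta+2\eps e^{KT}$. Let $\eps\to0$.
\end{proof}

\begin{remark}
The proof shows that Mokobodzki's condition gives a value over ordinary stopping times, so the stopping systems of \cite{GIOQ} are not needed. The deterministic example at the end of the Appendix of \cite{GIOQ} is presented there as a game without value. In that example, however, the minimizer secures $1/2$ by waiting until the terminal time, and both values are $1/2$.
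\end{remark}

\section{Consequences for the integro-differential equation}\label{s6}

\begin{corollary}[Comparison and resolutivity in arbitrary open sets]\label{dirichlet}
Let $O\subset Q^\circ$ be open and $F=Q\setminus O$.
\begin{itemize}
\item[(i)] If $w$ is a subsolution and $v$ a supersolution in $O$, and $w\le v$ on $F$, then $w\le v$ on $Q$.
\item[(ii)] For each bounded Borel function $g$ on $F$ and each $z\in Q$,
\begin{align*}
\Ef_{0,D_F}[g(Z_{D_F})]
&=\inf\{v(z):v\text{ supersolution in }O,\ v\ge g\text{ on }F\}\\
&=\sup\{w(z):w\text{ subsolution in }O,\ w\le g\text{ on }F\}.
\end{align*}
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{visc} and symmetry give
\[
w(z)\le\Ef_{0,D_F}[w(Z_{D_F})],\qquad\Ef_{0,D_F}[v(Z_{D_F})]\le v(z).
\]
This proves (i) and one inequality in each identity of (ii). For the other, let $|g|\le R$ and extend $g$ to $O$ by the constant $-C_R$. By \eqref{E2}, $g(Z_\tau)\le\Ef_{\tau,D_F}[g(Z_{D_F})]$ for $\tau\le D_F$. Hence $\Red_Fg(z)=\Ef_{0,D_F}[g(Z_{D_F})]$. Conclude by Proposition \ref{one} and symmetry.
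\end{proof}

The next criterion can be checked on the obstacles alone.

\begin{corollary}[An analytic criterion]\label{between}
If $\xi\le\phi\le\zeta$ on $Q^\circ$ for some continuous function $\phi$ on $Q$, then \eqref{OP} is resolutive.
\end{corollary}

\begin{proof}
Take uniformly bounded, compactly supported test functions $\phi_n$ converging to $\phi$ locally uniformly. Replace the obstacles on $Q^\circ$ by $\xi\wedge\phi_n$ and $\zeta\vee\phi_n$. The process equal to $\phi_n(Z)$ before $T_*$ and to $\xi(Z_{T_*})$ at $T_*$ lies between the new barriers. It is the sum of a square-integrable martingale and a process with bounded total variation, so Mokobodzki's condition holds. By Theorem \ref{FK}, the modified game has a value. By \eqref{E1}, this value differs from both $\oV(z)$ and $\uV(z)$ by at most $L\,E_z[\sup_s|\phi-\phi_n|^2(Z_s)]^{1/2}$, which tends to zero.
\end{proof}

We finally compare the Perron solution with the usual notion. Following \cite{Ishii}, a \emph{viscosity supersolution of \eqref{OP}} is a bounded l.s.c. function $v\ge\xi_*$ which satisfies \eqref{ineq} whenever a test function touches it from below at a point $z\in Q^\circ$ with $v(z)<\zeta_*(z)$. Subsolutions are defined symmetrically. A function $u$ is a \emph{viscosity solution} if $u_*$ is a supersolution and $u^*$ a subsolution.

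\begin{corollary}[Viscosity solutions of the obstacle problem]\label{ishii}\leavevmode
\begin{itemize}
\item[(i)] If \eqref{OP} is resolutive, its Perron solution is a viscosity solution.
\item[(ii)] If $\xi$ and $\zeta$ are continuous, then \eqref{OP} is resolutive, and $w\le u\le v$ for every viscosity subsolution $w$ and supersolution $v$. In particular, $u$ is continuous and is the unique bounded viscosity solution.
\end{itemize}
\end{corollary}

\begin{proof}
By symmetry we only consider supersolutions.

(i) Clearly $u_*\ge\xi_*$. Let $\varphi\le u_*$ touch at $z_0\in Q^\circ$, where $u_*(z_0)<\zeta_*(z_0)$. Let $\psi\ge0$ be a test function which vanishes only at $z_0$ and equals $1$ outside a ball. Put $\varphi_\delta=\varphi-\delta\psi$ for $\delta>0$. Choose $z_n\to z_0$ and upper functions $v_n$ with $v_n(z_n)\to u_*(z_0)$.

We have $v_n-\varphi_\delta\ge\delta\psi$, and the infimum $m_n$ of $v_n-\varphi_\delta$ tends to zero. So for large $n$ it is attained, at points $z'_n\to z_0$ which satisfy $v_n(z'_n)<\zeta(z'_n)$. Thus \eqref{ineq} holds for $\varphi_\delta+m_n$ at $z'_n$. Let $n\to\infty$ and then $\delta\to0$.

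(ii) Resolutivity follows from Corollary \ref{between}. Let $v$ be a viscosity supersolution of \eqref{OP}. Let $\phi\le\zeta$ be a test function which is constant outside a compact set. Then $\Lc\phi+f(\cdot,\phi,\nabla\phi)\le c$ for some $c>0$.

Suppose that $\varphi$ touches $v\wedge\phi$ from below at $z\in Q^\circ$. If $v(z)<\phi(z)$, then \eqref{ineq} holds. Otherwise $\varphi$ touches $\phi$ from below. Since $\gamma\ge-1$, the left-hand side of \eqref{ineq} is then at most its value for $\phi$, hence at most $c$. So, for each $\delta>0$, the function $v\wedge\phi$ is a supersolution in $Q^\circ$ for the driver
\[
f(z,y,p)-\frac c\delta\,\big(y-\phi(z)+\delta\big)^+ .
\]
Apply Theorem \ref{visc} to this driver, and put
\[
Y=(v\wedge\phi)(Z),\qquad\sigma=\inf\{s:Y_s\ge\phi(Z_s)-\delta\}\le T_* .
\]
The added term vanishes before $\sigma$, so $Y$ satisfies \eqref{super} on $[0,\sigma]$ with the driver $f$. By right-continuity, $Y_\sigma\ge\phi(Z_\sigma)-\delta$. Since also $Y\ge(\xi\wedge\phi)(Z)$,
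\[
I(\tau,\sigma)\le Y_{\tau\wedge\sigma}+\delta+\sup_s(\zeta-\phi)(Z_s)\qquad\text{for all }\tau .
\]
Use Lemma \ref{fwd}(ii) and \eqref{E1}. Then let $\delta\to0$, and let $\phi\to\zeta$ boundedly and locally uniformly. We obtain $u=\oV\le v$. Together with (i), this gives $u^*\le u\le u_*$, so $u$ is continuous.
\end{proof}

\section{Application to game options with Borel pay-offs}\label{s7}

Consider a complete market with imperfections as in \cite{DQS2} and \cite[Section 6]{GIOQ}, whose state process $X$ and driver $f$ satisfy Assumptions \ref{A1} and \ref{A2}. Portfolios correspond to processes $\pi\in\mathbb H^2$, and their value is $G^{0,y,\pi}$. A game option pays $\xi(Z_\tau)$ on exercise and $\zeta(Z_\sigma)$ on cancellation. The seller's price is the infimum of the initial capitals of the super-hedges.

\begin{proposition}[Seller's price]
For arbitrary bounded Borel pay-offs $\xi\le\zeta$, equal at maturity, the seller's price at $z$ is $\overline u(z)$. For each $\eps>0$, there is a super-hedge with initial capital $\overline u(z)+\eps$ whose cancellation time is the first entry of $Z$ into a compact set, or maturity if this set is not reached.
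\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{hedge} and Theorem \ref{main}. For the second, choose $F$ by Proposition \ref{compact} and apply \eqref{snell} to $g_F(Z)$ on $[0,D_F]$.
\end{proof}

\paragraph{Conclusion}
\begin{enumerate}
\item For continuous coefficients, well-posedness in law of the forward equation implies the viscosity comparison principle for the semilinear equation.
\item For all bounded Borel obstacles, the two Perron solutions are the two values of the $\Ef$-Dynkin game, and entry times of compact sets suffice for both players.
\item Whenever the DRBSDE has a solution, the two Perron solutions agree along the paths and represent it.
\end{enumerate}
We have not treated unbounded obstacles, drivers which are not Lipschitz in $(y,p)$, or fully non-linear operators.

\section{Appendix}

In both examples, $X$ is a scalar Brownian motion and $f=0$.

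\begin{example}[Envelopes and almost everywhere values do not determine the solution]\label{ex1}
Let $\zeta=\one_{Q^\circ}$, and consider the lower obstacles
\[
\xi^{(1)}(t,x)=\one_{\{t<T,\ t\in\mathbb Q\}},\qquad
\xi^{(2)}(t,x)=\one_{\{t<T,\ t\in\mathbb Q,\ x\in\mathbb Q\}} .
\]
They have the same semicontinuous envelopes, so the two problems have the same viscosity solutions. Both obstacles vanish almost everywhere. Mokobodzki's condition holds, with the zero process. The Perron solutions are nevertheless different. We have $u^{(1)}=\one_{Q^\circ}$, since the maximizer can stop at a rational time. We have $u^{(2)}=\xi^{(2)}$, since after its start the process $Z$ a.s. avoids a given countable set.
\end{example}

\begin{example}[The two Perron solutions may differ]\label{ex2}
Let $\xi=\zeta=\one_{\mathbb Q}(t)$ for $t>0$, and let $\xi=0$, $\zeta=1$ for $t=0$. Start from $t=0$. A stopping time is either a.s. zero or a.s. positive.

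If $\sigma=0$, the maximizer obtains $1$ by waiting. If $\sigma>0$, she obtains almost $1$ by stopping at a small positive rational time. Thus $\oV=1$. If $\tau=0$, the pay-off is $0$. If $\tau>0$, the minimizer pays almost $0$ by stopping at a small irrational time. Thus $\uV=0$. By Theorem \ref{main}, $\overline u(0,\cdot)=1$ and $\underline u(0,\cdot)=0$.
\end{example}

\end{document}
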